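# Brownian limit and scaling exponents in a nontwist drift mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transport of the action in the area-preserving nontwist mapping for $\mathbf E\times\mathbf B$ drift, as the perturbation $\varepsilon$ tends to zero. With no random-phase assumption, we prove that the action converges to Brownian motion for times $1\ll n\ll[\varepsilon\ln(1/\varepsilon)]^{-2/5}$. In this range the survival probability has an explicit universal form with exponent $\zeta=-2$, the two exits are equally likely, and the growth exponents are $\beta=1/2$ and $\alpha=2$. For infinite times we bound the saturation value from both sides, which gives $2/3\le\gamma\le4/5$. The proof also covers the standard mapping with large parameter $K$, where it extends the central limit theorem for the momentum from $n\ll K^{1/4}$ to $n\ll K^2/\ln K$.

## I. Introduction

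The phase space of a perturbed integrable mapping typically contains stability islands, invariant spanning curves and a chaotic sea [1]. Transport in the sea is commonly modeled by treating successive angles as independent. This is hard to justify, because the mapping folds the curves that it stretches, and orbits near the folds can stay correlated for long times.

Rolim Sales *et al.* [2] studied this transport numerically for a nontwist mapping that describes $\mathbf E\times\mathbf B$ drift in a toroidal plasma [3]. They found that the escape rate scales with the position of the exits with exponent $\zeta=-1.865$, and that the lower exit is preferred once islands enter the survival region. For the root-mean-square action they fitted a growth law $(n\varepsilon^\alpha)^\beta$, a plateau $\varepsilon^\gamma$ and a crossover time $\varepsilon^z$. They obtained $\beta=0.475$, $\alpha=2.12$, $\gamma=0.724$ and $z=-0.59$, and interpreted the motion as subdiffusive. For related mappings, exponents have been derived by assuming a diffusion equation and locating the spanning curves through a local standard mapping [4–6]. That reasoning predicts $\beta=1/2$, $\zeta=-2$ and $\gamma=2/3$ here, but it takes diffusion as its hypothesis.

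Rigorous results cover much less. The closest is due to Blumenthal, De Simoi and Zhang [7], who proved a central limit theorem for the standard mapping with large parameter $K$ over times $n=o(K^{1/4})$. This is the longest range known to us, and it is still the one quoted in Ref. [8]. Dolgopyat [9] and De Simoi [10] compared mappings of growing twist with random walks in order to prove recurrence. Positive metric entropy of the standard mapping was established recently [11, 12], but those theorems give no limit law for the action.

In this paper we derive Brownian motion from the deterministic equations for times $n\ll K^2/\ln K$, where $K$ is the smallest twist encountered. The twist may vary, diverge and change sign, as it does in the drift mapping. From De Simoi [10] we take the idea of a critical set defined by two consecutive iterates. His threshold is of order $K^{-1}$, and we lower it to $K^{-2}$ by the argument behind Worpitzky's criterion for continued fractions [13]. We then remove the drift produced by the folds with a corrector, in the tradition of martingale approximation [14]. Finally, return-time arguments going back to Kac [15] carry the finite-time result over to the plateau.

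Section II presents the mapping and states the limit theorem. Sections III and IV contain its proof. Section V treats the survival probability and the ratchet current, Section VI the critical exponents, and Section VII what remains open.

## II. The mapping and its diffusive window

The drift mapping is

$$I_{n+1}=I_n+\varepsilon\sin2\pi\theta_n,\qquad \theta_{n+1}=\theta_n+\Omega(I_{n+1})\pmod 1,\tag{1}$$

$$\Omega(I)=\mu v(I)\Big[\frac{M}{q(I)}-L\Big]+\rho\,\frac{e_1I+e_2\sqrt{|I|}+e_3}{\sqrt{|I|}},$$

where $q=q_1+q_2I^2+q_3I^3$ and $v=v_1+v_2\tanh(v_3I+v_4)$. We need only $q_1\ne0$ and $\rho e_3\ne0$. In Ref. [2], $q_1=5$, $\rho=-0.916$ and $e_3=4.13$.

Set $p=I/\varepsilon$, $s(\theta)=\sin2\pi\theta$ and $\omega(p)=\Omega(\varepsilon p)$. Then

$$p_{n+1}=p_n+s(\theta_n),\qquad\theta_{n+1}=\theta_n+\omega(p_{n+1}).\tag{2}$$

We write $x_n=(\theta_n,p_n)$ and $S_\ell=\{|p|\le\ell\}$. The initial condition is uniform in $S_h$, for any fixed $h\in(0,1]$.

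We treat all mappings (2) whose inverse twist $a=1/\omega'$ is $C^1$ on $\mathbb R$, is $C^2$ and nonzero for $p\ne0$, and satisfies

$$|a|,\,|a'|\le\eta\ \text{ on }\mathbb R,\qquad |pa'|\le C_0|a|,\quad|a''|\le C_0\eta\ \text{ for }|p|\ge1.\tag{3}$$

If $a(0)\neq0$, then $\omega$ is $C^2$ on $\mathbb R$. If $a(0)=0$, then $\omega$ is singular at $0$, and we ignore the null set of orbits that hit $p=0$.

**Theorem 1.** *Fix $C_0$ and $h$. Consider mappings satisfying (3) and integers $N$, with $\eta\to0$, $N\to\infty$ and $N\eta^2\ln(1/\eta)\to0$.*

*(a) The process $p_{\lfloor Nt\rfloor}/\sqrt N$, $0\le t\le1$, converges weakly to $W_t/\sqrt2$, where $W$ is standard Brownian motion.*

*(b) If $m/\sqrt N\to\infty$, the probability of at least $m$ visits to $S_1$ at times $1,\dots,N$ tends to zero.*

*(c) If $N^2\eta\ln^2(1/\eta)\to0$, then $\max_{n\le N}p_n^2/N$ is uniformly integrable.*

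**Corollary 1.** *For the drift mapping (1), statements (a) and (b) hold as $\varepsilon\to0$ whenever*

$$N\to\infty,\qquad N=o(N_\varepsilon),\qquad N_\varepsilon=[\varepsilon\ln(1/\varepsilon)]^{-2/5}.\tag{4}$$

*Statement (c) holds if also $N^7\varepsilon\ln^4(1/\varepsilon)\to0$.*

*Proof.* On each side of $I=0$, the difference $\Omega-\rho e_3|I|^{-1/2}$ is analytic in $|I|^{1/2}$. Hence
$$a(p)=\varepsilon^{1/2}|p|^{3/2}A_\pm(|\varepsilon p|^{1/2}),$$
with $A_\pm$ analytic and nonzero at $0$.

Let $\vartheta$ be smooth, odd and nondecreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. Replace $a(p)$ by $a(R_0\vartheta(p/R_0))$, keeping $\omega$ unchanged on $|p|\le R_0$. For $R_0\ge1$ and small $\varepsilon R_0$, the new mapping satisfies (3) with $\eta=C\varepsilon^{1/2}R_0^{3/2}$.

Under (4) we can let $R_0/\sqrt N\to\infty$ so slowly that $N\eta^2\ln(1/\eta)\to0$. By (a), the orbit stays in $S_{R_0}$ with probability tending to one, and there the two mappings agree. For (c), take $R_0=2N$, so that they agree for all $N$ steps. ∎

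**Corollary 2.** *For the standard mapping $y_{n+1}=y_n+Ks(\theta_n)$, $\theta_{n+1}=\theta_n+y_{n+1}$, with $(\theta_0,y_0)$ uniform in $[0,1]^2$, the process $(y_{\lfloor Nt\rfloor}-y_0)/(K\sqrt N)$ converges weakly to $W_t/\sqrt2$ whenever $K,N\to\infty$ and $N=o(K^2/\ln K)$.*

*Proof.* Take $p=y/K$, $a=\eta=1/K$ and $h=1$. The law of $Kp_0$ modulo one is within $O(1/K)$ of the uniform law in total variation. ∎

In the slow-fast scaling of Ref. [7], $N=K^{2/\alpha'}$, where $\alpha'$ is the exponent called $\alpha$ there. Their Theorem A requires $\alpha'>8$. Corollary 2 gives it for every $\alpha'>1$.

## III. Distortion and averaging

In this section and the next, $\eta$ is small, $\mathcal L=\ln(1/\eta)$, and $\lesssim$ hides constants depending only on $C_0$ and $h$. Put
$$c=s',\qquad a_j=a(p_j),\qquad b_j=c(\theta_j)+a_j+a_{j+1}.$$
Then $|b_j|\le7$. Folds occur where $b_j$ is small, so we first estimate the area of such sets.

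**Lemma 1.** *For $\ell\ge1$, $d,d'>0$ and $\bar f\ge0$,*

$$\operatorname{area}\big(S_\ell\cap\{|b_{-1}|\le d,\ |b_0|\le d'\}\big)\lesssim\ell dd',\qquad\int_{S_\ell}1_{|b_{-1}|\le d}\,\bar f(\theta_0)\lesssim\ell d\|\bar f\|_1 .$$

*Proof.* By (3), $\omega$ maps each component of $\{a\ne0\}$ diffeomorphically onto $\mathbb R$. Use the coordinates $x=\theta_{-1}\in[0,1]$ and $y=x+\omega(p_0)\in\mathbb R$, so that $y=\theta_0$ modulo one. The area element is $|a_0|\,dx\,dy$.

On each square $[0,1]\times[k,k+1]$, both $p_0$ and $\ln|a_0|$ vary by at most $2\eta$. The squares meeting $S_\ell$ therefore have total area $O(\ell)$, and it suffices to prove the bounds for $dx\,dy$ on one square.

There $b_{-1}-c(x)$ and $b_0-c(y)$ are $O(\eta)$ in $C^1$, and $c$ has two simple zeros. Thus $\{|b_{-1}|\le d\}$ lies within $O(d)$ of two graphs $x=X(y)$ of slope $O(\eta)$. Likewise, $\{|b_0|\le d'\}$ lies within $O(d')$ of two graphs $y=Y(x)$ of slope $O(\eta)$. The first bound follows because $(x-X(y),\,y-Y(x))$ is a bi-Lipschitz change of variables. The second follows by integrating in $x$ first. ∎

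Define the phase-space functions

$$u_k=\frac{4^{-k}\eta^2}{b_{-k}^2\,|b_{1-k}|},\qquad U=\sum_{k\ge2}\min(1,u_k).$$

Area is preserved, and $p$ changes by at most one per step. Summing Lemma 1 over dyadic values of $d$ and $d'$ therefore gives

$$\int_{S_\ell}U\lesssim\sum_{k\ge2}(\ell+k)\int_0^7\!\!\int_0^7\min\Big(1,\frac{4^{-k}\eta^2}{x^2y}\Big)dx\,dy\lesssim\ell\eta,\tag{5}$$

$$\operatorname{area}\big(S_\ell\cap\{|b_{-1}b_0|\le200\eta^2\}\big)\lesssim\ell\eta^2\mathcal L.\tag{6}$$

The set in (6) is our critical set. Put $g_0=b_0/\eta$ and $g_j=b_{j-1}b_j/\eta^2$ for $j\ge1$. A dot denotes $d/d\theta_0$ at fixed $p_0$. For a given $n\ge1$, let $\partial=\dot\theta_n^{-1}\,d/d\theta_0$.

**Lemma 2.** *Suppose $|g_j|\ge100$ for $0\le j<n$, and $|b_{n-1}|\ge\eta$. Then $\dot\theta_n\ne0$, $|\partial p_n|\le3|a_n|$, $\sum_{j=0}^n|\partial p_j|\lesssim\eta$, and*

$$|\partial\theta_{n-1}|+\sum_{j=0}^{n-1}\big|\partial\ln|b_j|\big|+\big|\partial\ln|\dot\theta_n|\big|\lesssim D_n:=\frac{\eta}{b_{n-1}^2}+\sum_{k=2}^nu_k(x_n).$$

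*Proof.* Differentiating (2) gives $a_1\dot\theta_1=b_0-a_0$ and, for $j\ge1$,

$$\dot p_j=a_j(\dot\theta_j-\dot\theta_{j-1}),\qquad a_{j+1}\dot\theta_{j+1}=b_j\dot\theta_j-a_j\dot\theta_{j-1}.$$

Hence

$$\frac{\dot\theta_{j+1}}{\dot\theta_j}=\frac{b_jw_j}{a_{j+1}},\qquad w_j=1-\frac{r_j}{w_{j-1}},\tag{7}$$

where $w_{-1}=1$, $r_0=a_0/b_0$ and $r_j=a_j^2/(b_{j-1}b_j)$. Since $|r_j|\le1/100$, induction gives $|w_j-1|\le1/10$.

Let $t_j=|\partial\theta_j|$. Then $t_n=1$ and $t_{n-1}\le2\eta/|b_{n-1}|\le2$. For $j\le n-2$,
$$t_j\le\frac{2\eta^2}{|b_jb_{j+1}|}\,t_{j+2}\le\frac{t_{j+2}}{50}.$$
Thus $t_j\lesssim4^{j-n}$ and $t_j/|b_j|\lesssim u_{n-j}(x_n)$ for $j\le n-2$. Consequently $\sum_{j<n}t_j/|b_j|\lesssim D_n$, and in particular $t_{n-1}\lesssim D_n$.

We have $\partial p_0=0$ and $|\partial p_j|\le|a_j|(t_j+t_{j-1})$. This gives the bounds on $\partial p_j$, and also $\sum_{j\le n}|\partial\ln|a_j||\lesssim\eta\lesssim D_n$.

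Next, $\partial p_{j+1}=\partial p_j+c(\theta_j)\partial\theta_j$ gives $|\partial b_j|\lesssim t_j+\eta^2t_{j-1}$, the last term being absent for $j=0$. Since $\eta^2/|b_j|\le|b_{j-1}|\lesssim1/|b_{j-1}|$, we obtain $\sum_{j<n}|\partial\ln|b_j||\lesssim D_n$. It follows that $\sum_{j<n}|\partial r_j|\lesssim D_n$.

Finally, $|\partial w_j|\le2|\partial r_j|+|\partial w_{j-1}|/50$, so $\sum_{j<n}|\partial w_j|\lesssim D_n$. Summing the logarithmic derivatives of (7) completes the proof. ∎

To turn this estimate into a statement about conditional expectations, we introduce an auxiliary stopping time and a blurred record of the action. Neither changes the orbit.

Fix a smooth even $\xi:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals one outside $(-2,2)$, and let $\varphi=1-\xi$. For parameters $0\le\lambda\le1/2$ and $4\le R\le1/\eta$, define

$$\Pi_n=\prod_{j=1}^n[1-\lambda\varphi(p_j)],\qquad G_n=\Pi_n\prod_{j=1}^n\xi\Big(\frac{g_{j-1}}{100}\Big)\varphi\Big(\frac{2p_j}{R}\Big).$$

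Let $\nu\geq1$ be the first $n$ at which $G_n$ falls below an independent variable uniform in $[0,1]$. Then $\mathbb P(\nu>n\mid x_0)=G_n$.

The factor $\Pi_n$ allows us to bound sums along orbits by areas. For every $\Gamma\ge0$,

$$\sum_{n=0}^{N+2}\mathbb E[\Pi_n\Gamma(x_n)]\lesssim\Lambda\int\Gamma,\qquad\Lambda=\min(N+3,\,1/\lambda).\tag{8}$$

Indeed, the initial density is at most $\varphi(p_0)/2h$. By area preservation, the sum is at most
$$\frac1{2h}\int\Gamma\sum_n\varphi(p_{-n})\prod_{j=0}^{n-1}[1-\lambda\varphi(p_{-j})].$$
The inner sum has $N+3$ terms, each at most one. Multiplied by $\lambda$, it telescopes to at most one.

Let $\tilde p_j$ be $p_j$ plus $\eta^{1/2}$ times an independent variable with a fixed smooth density supported in $[-1,1]$. Let $\mathcal F_n$ be generated by $\tilde p_j$ and $1_{\nu>j}$ for $0\le j\le n$, and write $\mathbb E_n$ for the conditional expectation. For a sequence $Y_n$, define

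$$[Y]_\ell=\sum_{n=1}^{N+2}\mathbb E\big[1_{\nu>n,\,|\tilde p_n|\le\ell}\,|\mathbb E_nY_n|\big].$$

**Lemma 3.** *Let $F(\theta,p)$ be $C^1$ and periodic in $\theta$, and put $f=F_\theta$. Suppose $|f|\le\bar f(\theta)\lesssim1$ and $|F|\le\bar F(\theta)\lesssim1$. Let $Y_n=\psi(x_{n-1})f(x_n)$, where $\|\psi\|_{C^1}\lesssim1$. For $\ell\ge1$ and $\eta\le d\le\eta^{1/2}$,*

$$[Y]_\ell\lesssim\Lambda\ell\Big(d\|\bar f\|_1+\frac\eta d\|\bar F\|_1+\eta\Big)+\Lambda\int_{S_{\ell+1}}|aF_p|.\tag{9}$$

*Proof.* The $n$th term of $[Y]_\ell$ equals $\mathbb E[1_{\nu>n}Y_nH_0(\tilde p_0,\dots,\tilde p_n)]$ for some $|H_0|\le1$ that vanishes when $|\tilde p_n|>\ell$. Averaging over the auxiliary variables turns it into $\mathbb E[G_nHY_n]$. Here $H(p_0,\dots,p_n)$ is smooth, is bounded by one, vanishes for $|p_n|>\ell+1$, and has partial derivatives $O(\eta^{-1/2})$.

Insert the cutoff
$$J=\xi(b_{n-1}/d)\prod_{k=2}^n\varphi(u_k(x_n)),\qquad 0\le 1-J\le1_{|b_{n-1}|\le2d}+U(x_n).$$
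On the support of $G_nJ$, Lemma 2 applies and $u_k(x_n)\le2$ for $2\le k\le n$. There we have
$$D_n\lesssim D_n^*:=\eta\, b_{n-1}^{-2}1_{|b_{n-1}|\ge d}+U(x_n).$$
Put $\Psi=G_nJH\psi(x_{n-1})$. Since $|\partial\xi(x)|\lesssim|\partial\ln|x||$, Lemma 2 gives $|\partial\Psi|\lesssim\Pi_n(D_n^*+\eta^{1/2})$.

For fixed $p_0$, the function $\Psi F(x_n)/\dot\theta_n$ is $C^1$ in $\theta_0$, with bounded derivative, away from the orbits that hit a singularity at $p=0$. It tends to zero at those orbits. This is because, by (7), $1/\dot\theta_n$ contains each of $a_1,\dots,a_n$ as a factor, while $|b_j|\gtrsim\eta^2$ on the support of $G_n$. Its derivative therefore integrates to zero over the circle, which reads

$$\int\Psi f\,d\theta_0=-\int\Big[F\,\partial\Psi-F\Psi\,\partial\ln|\dot\theta_n|+\Psi F_p\,\partial p_n\Big]d\theta_0 .$$

Hence $|\mathbb E[G_nHY_n]|\lesssim\mathbb E[\Pi_n\Gamma(x_n)]$, where

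$$\Gamma=1_{S_{\ell+1}}\Big[\bar f\,1_{|b_{-1}|\le2d}+\bar F\Big(\frac{\eta\,1_{|b_{-1}|\ge d}}{b_{-1}^2}+\eta^{1/2}\Big)+U+|aF_p|\Big].$$

Now apply (8), Lemma 1 and (5), noting that $\eta^{1/2}\le\eta/d$. ∎

Taking $d=\eta^{1/2}$, we obtain

$$[\psi(x_{n-1})s(\theta_n)]_\ell+[s^2(\theta_n)-\tfrac12]_\ell\lesssim\Lambda\ell\eta^{1/2}.\tag{10}$$

We will also condition one or two steps earlier. For $|Y_n|\lesssim1$ and $i=1,2$, splitting on the event $\{\nu>n+i\}$ and using the tower property gives

$$\sum_{n=0}^N\mathbb E\big[1_{\nu>n,\,|\tilde p_n|\le\ell}\,|\mathbb E_nY_{n+i}|\big]\lesssim[Y]_{\ell+3}+\mathbb P(\nu\le N+2).\tag{11}$$

At time zero no estimate is needed, since $\mathbb E_0f(x_0)=0$ whenever $f$ has zero mean in $\theta$.

## IV. Drift cancellation and the Brownian limit

Estimate (10) allows a drift of order $\eta^{1/2}$ per step, which would limit us to $N\ll1/\eta$. We now show that the leading part of this drift telescopes.

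By (2),
$$\xi(p_{n+1}/10)\,e^{2\pi i\theta_{n+2}}=e^{-2\pi i\theta_n}\Phi(x_{n+1}),\qquad\Phi=\xi(p/10)\,e^{2\pi i[2\theta+\omega(p+s)-\omega(p)]}.$$
Let $\bar\Phi(p)$ be the mean of $\Phi$ in $\theta$. Define
$$A=\frac{a(p+s)\,c}{c^2+\eta},\qquad F_1=\frac{\Phi A}{2\pi i},\qquad f_1=\partial_\theta F_1,\qquad f_2=\Phi-f_1-\bar\Phi .$$
Direct differentiation gives
$$\Phi-f_1=\Phi B,\qquad B=\frac{\eta}{c^2+\eta}-2A-\frac{A_\theta}{2\pi i}.$$

For $|p|\ge10$, condition (3) yields
$$|A|,|A_p|\le\frac{\eta|c|}{c^2+\eta},\qquad|B|,|B_p|\lesssim\frac{\eta}{c^2+\eta},\qquad|a\Phi_p|\lesssim\frac1{|p|}.$$
The first majorant is at most $\eta^{1/2}$ and has integral $O(\eta\mathcal L)$ in $\theta$. The second is at most one and has integral $O(\eta^{1/2})$. In particular, $|\bar\Phi|\lesssim\eta^{1/2}$.

The function $f_2$ has zero mean in $\theta$, so $F_2=\int_0^\theta f_2$ is periodic. In Lemma 3 we may take

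$$\|\bar f_1\|_1\lesssim1,\qquad\|\bar F_1\|_1\lesssim\eta\mathcal L,\qquad\|\bar f_2\|_1,\ \|\bar F_2\|_1\lesssim\eta^{1/2}.\tag{12}$$

The same bounds show that each of $F=F_1,\ F_2,\ \bar\Phi$ satisfies

$$|aF_p|\lesssim\eta^{1/2}\Big(\eta+\frac1{1+|p|}\Big).\tag{13}$$

The remaining contribution to $s(\theta_{n+2})$ is $\operatorname{Im}[e^{-2\pi i\theta}\bar\Phi(p+s)]$, evaluated at $x_n$. Its cosine part is a total derivative in $\theta$, so its mean is
$$y(p)=-\int_0^1s\operatorname{Re}\bar\Phi(p+s)\,d\theta .$$
Because $\int s\,d\theta=0$, we have $y=y_1'$, where
$$y_1(p)=-\int_0^1s(\theta)\int_0^{s(\theta)}\operatorname{Re}\bar\Phi(p+u)\,du\,d\theta .$$
Thus the drift $y$ and its primitive $y_1$ are both $O(\eta^{1/2})$.

Let $Q\chi(p)=\int_0^1\chi(p+s(\theta))\,d\theta$.

**Lemma 4.** *The equation $(Q-1)\chi=-y$ has a $C^1$ solution with $|\chi(0)|\lesssim\eta^{1/2}$ and*

$$|\chi(p)-\chi(p')|\lesssim\eta^{1/2}(1+|p-p'|),\qquad|\chi'(p)|\lesssim\eta^{1/2}+\sup_{|u|\le5}|\bar\Phi'(p+u)|.$$

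*Proof.* The operator $Q$ is convolution with the density $\varrho$ of $s$, whose Fourier transform is the Bessel function $J_0$. The compactly supported function $k(x)=\int_0^1(s-|x|)_+\,d\theta$ satisfies $k''=\varrho-\delta$, where $\delta$ is the Dirac mass.

The measure $k-k''$ is $\delta$ plus an integrable function. Its Fourier transform $(1+t^{-2})[1-J_0(t)]$ is positive, equals $1/4$ at $t=0$, and tends to one at infinity. Wiener's lemma [16] states that such a measure, with nowhere vanishing transform, has a convolution inverse $\mathfrak m$ of finite total variation. Set

$$\chi=\sum_{i=0}^4Q^iy+\tilde\chi,\qquad\tilde\chi(p)=(\mathfrak m*Q^5y)(p)-\int_0^p\mathfrak m*Q^5y_1 .$$

Then $(Q-1)\tilde\chi=(k''-k)*\mathfrak m*Q^5y=-Q^5y$, and hence $(Q-1)\chi=-y$.

Since $J_0(t)=O(|t|^{-1/2})$, the compactly supported density $\varrho^{*5}$ is $C^1$. Therefore $|\tilde\chi(0)|$ and $|\tilde\chi'|$ are $O(\eta^{1/2})$. Each of the other five terms is the convolution of $\operatorname{Re}\bar\Phi$ with a finite measure supported in $[-5,5]$. The bounds follow. ∎

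By construction,
$$f_3(\theta,p)=\operatorname{Im}[e^{-2\pi i\theta}\bar\Phi(p+s)]+\chi(p+s)-\chi(p)$$
has zero mean in $\theta$. Both $f_3$ and $F_3=\int_0^\theta f_3$ are $O(\eta^{1/2})$. Moreover, $F_3$ satisfies (13). Indeed, $\bar\Phi$ vanishes on $[-10,10]$, and by (3), $|a(p)|\lesssim|a(p+u)|$ when $|u|\le6$ and $|p+u|\ge10$.

The corrected action $X_n=p_{n+2}+\chi(p_n)$ obeys the exact identity

$$X_{n+1}-X_n=\varphi\Big(\frac{p_{n+1}}{10}\Big)s(\theta_{n+2})+\operatorname{Im}\big[e^{-2\pi i\theta_n}(f_1+f_2)(x_{n+1})\big]+f_3(x_n).\tag{14}$$

Let $Z_n=\mathbb E_nX_n$ and $\Delta_n=Z_{n+1}-Z_n$, so that $\mathbb E_n\Delta_n=\mathbb E_n(X_{n+1}-X_n)$. The total drift is
$$V=\sum_{n<N}1_{\nu>n}|\mathbb E_n\Delta_n|.$$

We estimate $V$ term by term, using (11). The first term of (14) vanishes unless $|\tilde p_n|\le22$, so (10) applies with bounded $\ell$. For the others, $\nu>n$ implies $|p_n|\le R$, and we use (9) with $\ell=R+4$, together with (12) and (13). We take $d=\eta\sqrt{\mathcal L}$ for $f_1$, and $d=\eta^{1/2}$ for $f_2$ and $f_3$. The result is

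$$\mathbb EV\lesssim\Lambda\big(R\eta\sqrt{\mathcal L}+\eta^{1/2}\mathcal L\big)+\mathbb P(\nu\le N+2).\tag{15}$$

For the variance, put $\Theta_n=\mathbb E_n[s(\theta_n)+s(\theta_{n+1})]$. Since $|p_n-\tilde p_n|\le\eta^{1/2}$, Lemma 4 gives

$$Z_n=p_n+\chi(p_n)+\Theta_n+O(\eta^{1/2}),\qquad\Delta_n=s(\theta_n)+\Theta_{n+1}-\Theta_n+O(\eta^{1/2}).$$

In particular,

$$|\Delta_n|\lesssim1,\qquad|Z_n-p_n|\lesssim1+\eta^{1/2}|p_n|.\tag{16}$$

Also, $\Delta_n^2-s^2(\theta_n)=O(|\Theta_n|+|\Theta_{n+1}|+\eta^{1/2})$. By (8), (10) and (11), for $\ell\ge1$,

$$\sum_{n<N}\mathbb E\big[1_{\nu>n,\,|\tilde p_n|\le\ell}\,|\mathbb E_n\Delta_n^2-\tfrac12|\big]\lesssim\Lambda\ell\eta^{1/2}+1.\tag{17}$$

*Proof of Theorem 1.* The process
$$\mathcal M_n=\sum_{j<n}1_{\nu>j}(\Delta_j-\mathbb E_j\Delta_j)$$
is a martingale with bounded increments, and $|Z_{n\wedge\nu}-Z_0-\mathcal M_n|\le V$ for $n\le N$.

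Take $\lambda=1/R$, so that $\Lambda\le R$. Let $R/\sqrt N\to\infty$ so slowly that
$$R^2\eta\sqrt{\mathcal L}=o(\sqrt N),\qquad R^2\eta^{1/2}\mathcal L=o(N).$$
This is possible because $N\eta^2\mathcal L\to0$, and it implies $R^2\eta^2\mathcal L\to0$. By (15), $\mathbb EV=o(\sqrt N)$. Doob's inequality and (16) then give

$$\mathbb E\max_{n\le N\wedge\nu}(|Z_n|+|p_n|)\lesssim\sqrt N.\tag{18}$$

Next we count the visits near $p=0$. The convex function $\phi(z)=\sqrt{1+z^2}$ has $|\phi'|\le1$. By (16), there is a constant $c_1>0$ such that
$$\phi(Z_{n+1})-\phi(Z_n)\ge\phi'(Z_n)\Delta_n+c_11_{|\tilde p_n|\le4}\,\Delta_n^2 .$$
Sum over $n<N\wedge\nu$ and take expectations. Using (18), and (17) with $\ell=4$, we obtain

$$\sum_{n<N}\mathbb P(\nu>n,\ |\tilde p_n|\le4)\lesssim\sqrt N.\tag{19}$$

Stopping by time $N$ has four possible causes.

- The initial value satisfies $|g_0|\le200$. This has probability $O(\eta)$.
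- The orbit enters the critical set. By (6) and (8), this contributes $O(R^2\eta^2\mathcal L)$.
- The orbit leaves $S_{R/2}$. By (18), this contributes $O(\sqrt N/R)$.
- A factor $1-\lambda\varphi(p_{n+1})$ acts. By (19), this contributes $O(\sqrt N/R)$.

Hence $\mathbb P(\nu\le N)\to0$.

By (17) with $\ell=R+1$, and since $\sum_{n<N}1_{\nu>n}(\mathbb E_n\Delta_n)^2\lesssim V$, the sum of the conditional variances of $\mathcal M/\sqrt N$ up to time $Nt$ tends to $t/2$ in probability. The increments of $\mathcal M/\sqrt N$ tend to zero uniformly. Under these two conditions, the martingale invariance principle [17] gives $\mathcal M_{\lfloor Nt\rfloor}/\sqrt N\Rightarrow W_t/\sqrt2$. Together with (16), (18) and $\mathbb EV=o(\sqrt N)$, this proves (a).

For (b), choose also $R\le m$. An orbit with at least $m$ visits has $G_N\le(1-1/R)^m\le e^{-1}$, whereas $\mathbb EG_N=\mathbb P(\nu>N)\to1$.

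For (c), take instead $\lambda=0$ and $R=4N$. Only the first two causes of stopping remain, so
$$\mathbb P(\nu\le N+2)\lesssim\eta+N^2\eta^2\mathcal L=o(1/N).$$
Now (15) gives $\mathbb EV=o(1)$. Since $V\lesssim N$, we have $\mathbb EV^2=o(N)$. Finally,
$$\max_{n\le N}p_n^2\lesssim1+\max_{n\le N}\mathcal M_n^2+V^2+N^21_{\nu\le N},$$
and $\mathbb E\max_{n\le N}\mathcal M_n^4\lesssim N^2$ by Burkholder's inequality. This proves (c). ∎

## V. Survival probability and ratchet current

We return to the drift mapping, with exits at $\pm I_{\rm esc}$. Let $P(n)$ be the probability that $|I_j|<I_{\rm esc}$ for all $j\le n$. Let $p_{\rm B}$ and $p_{\rm T}$ be the probabilities of leaving through the bottom and top exits.

**Theorem 2.** *Let $\varepsilon\to0$ with $\varepsilon\ll I_{\rm esc}\ll\varepsilon^{4/5}[\ln(1/\varepsilon)]^{-1/5}$. Then, uniformly in $n\ge0$,*

$$P(n)=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\exp\Big[-\frac{(2k+1)^2\pi^2\varepsilon^2n}{16I_{\rm esc}^2}\Big]+o(1).\tag{20}$$

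*Moreover, $p_{\rm B}\to1/2$ and $p_{\rm T}\to1/2$.*

*Proof.* For fixed $t>0$, the time $N=\lfloor tI_{\rm esc}^2/\varepsilon^2\rfloor$ satisfies (4). By Corollary 1,
$$P(N)\to\mathbb P\Big(\max_{u\le t}|W_u|<\sqrt2\Big).$$
The Dirichlet eigenfunction expansion of this probability is the series in (20). The convergence is uniform in $t$, because $P$ is monotone and the limit decreases continuously from one to zero.

For Brownian motion, the event of leaving through a given exit by time $t$ is a continuity set. Its probability tends to $1/2$ as $t\to\infty$. Thus both $p_{\rm B}$ and $p_{\rm T}$ have lower limit at least $1/2$, while their sum is at most one. ∎

The limiting curve (20) decays at the rate

$$\kappa=\frac{\pi^2\varepsilon^2}{16I_{\rm esc}^2}.$$

Hence $\zeta=-2$, and the prefactor does not depend on the plasma profiles. In this window, the asymmetry of $\Omega$ produces no preferred exit at leading order.

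## VI. Critical exponents and saturation

The observable of Ref. [2] is

$$I_{\rm rms}(n)=\Big(\mathbb E\,\frac1n\sum_{j=1}^nI_j^2\Big)^{1/2}.$$

**Theorem 3.** *In the range (4), $(\varepsilon N)^{-2}\sum_{j=1}^NI_j^2$ converges in distribution to $\frac12\int_0^1W_t^2\,dt$, and $I_{\rm rms}(N)\ge(\frac12-o(1))\,\varepsilon\sqrt N$. Furthermore,*

$$I_{\rm rms}(N)=\big(\tfrac12+o(1)\big)\,\varepsilon\sqrt N,\qquad\mathbb EI_N=o(\varepsilon\sqrt N)\tag{21}$$

*hold for the full ensemble if $N^7\varepsilon\ln^4(1/\varepsilon)\to0$. They hold throughout (4) after a vanishing fraction of the orbits is removed.*

*Proof.* The convergence follows from Corollary 1 and the continuous mapping theorem. The limit has mean $1/4$, so Fatou's lemma gives the lower bound. For the full ensemble, (21) follows from statement (c).

In the whole range (4), the moments restricted to $\max_{n\le N}|p_n|\le r\sqrt N$ converge for each fixed $r$. Letting $r\to\infty$ slowly enough gives the last claim. ∎

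The growth exponents are therefore $\beta=1/2$ and $\alpha=2$, and subdiffusion is excluded throughout (4). A fitted slope slightly below $1/2$ does not contradict this. Even independent kicks from $I=0$ give $I_{\rm rms}=\frac\varepsilon2\sqrt{n+1}$, whose logarithmic slope is $n/(2n+2)$.

We now turn to the plateau, where $n\to\infty$ at fixed $\varepsilon$.

**Theorem 4.** *For all small $\varepsilon$, the limit $I_{\rm sat}=\lim_{n\to\infty}I_{\rm rms}(n)$ exists. There are constants $C_1,C_2>0$, independent of $\varepsilon$, such that*

$$C_1\,\frac{\varepsilon^{4/5}}{[\ln(1/\varepsilon)]^{1/5}}\le I_{\rm sat}\le C_2\,\varepsilon^{2/3}.\tag{22}$$

*Proof.* The upper bound is a standard application of KAM theory to the local approximation of Ref. [4]. Fix a large $r$. For small $\varepsilon$ there is $I_*\in[r\varepsilon^{2/3},2r\varepsilon^{2/3}]$ with $\Omega(I_*)$ an integer. In the variable $y=\Omega'(I_*)(I-I_*)$, the mapping becomes
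$$y_{n+1}=y_n+O(r^{-3/2}),\qquad\theta_{n+1}=\theta_n+y_{n+1}+O(I_*^{1/2}),$$
uniformly on a fixed complex neighborhood of the annulus $|y|\le2$. It is exact area-preserving, so every curve around the annulus meets its image.

Moser's twist theorem [18] states that a sufficiently small analytic perturbation of $(\theta,y)\mapsto(\theta+y,y)$ with this intersection property has an invariant spanning curve in $|y|<1$. The mapping preserves the two sides of that curve, and its steps are too short to jump over the annulus. The same argument applies for $I<0$. The ensemble thus stays in an invariant region on which $|I|\le C_2\varepsilon^{2/3}$. The limit exists by Birkhoff's theorem and bounded convergence.

For the lower bound, let $\tau_m$ be the time of the $m$th return to $S_h$. The first-return mapping preserves the initial distribution. Let $\mathcal I$ be its invariant $\sigma$-algebra and $\bar\tau=\mathbb E(\tau_1\mid\mathcal I)$. Then $\mathbb E(\tau_m\mid\mathcal I)=m\bar\tau$.

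Take $N$ as in (4) and $m/\sqrt N\to\infty$. The conditional Markov inequality and statement (b) give, for small $\varepsilon$,

$$\mathbb P\Big(\bar\tau\le\frac N{2m}\Big)\le2\,\mathbb P(\tau_m\le N)\le\frac12.\tag{23}$$

Let $T_\ell$ be the number of times $0\le j<\tau_1$ with $x_j\in S_\ell$. The $j$th images of the sets $\{x_0\in S_h:\tau_1>j\}$ are pairwise disjoint. Hence
$$\mathbb ET_\ell\le\frac{\operatorname{area}(S_\ell)}{\operatorname{area}(S_h)}=\frac\ell h .$$
By Birkhoff's theorem for the first-return mapping, an orbit spends the fraction $\mathbb E(T_\ell\mid\mathcal I)/\bar\tau$ of its time in $S_\ell$. By (23), the ensemble mean of this fraction is at most $\frac12+2m\ell/(hN)$, which equals $3/4$ for $\ell=hN/(8m)$. On average, then, at least a quarter of the time is spent at $|I|>\varepsilon\ell$, so

$$I_{\rm sat}\ge\frac{h\varepsilon N}{16m}.\tag{24}$$

Suppose that $I_{\rm sat}/(\varepsilon\sqrt{N_\varepsilon})\to0$ along a sequence $\varepsilon\to0$. Let $\sigma\to0$ be the larger of this ratio and $1/N_\varepsilon$. The choices $N=\lfloor\sqrt\sigma N_\varepsilon\rfloor$ and $m=\lceil\sqrt{N_\varepsilon}\rceil$ are admissible, and (24) gives $\sigma\gtrsim\sqrt\sigma$, a contradiction. Thus $I_{\rm sat}\ge C_1\varepsilon\sqrt{N_\varepsilon}$, which is the lower bound in (22). ∎

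The growth law (21), extrapolated, meets the plateau at $n_x=4I_{\rm sat}^2/\varepsilon^2$. Every limit point $(\gamma,z)$ of $(\ln I_{\rm sat},\ln n_x)/\ln\varepsilon$ therefore satisfies

$$\frac23\le\gamma\le\frac45,\qquad z=2\gamma-2\in\Big[-\frac23,-\frac25\Big].$$

## VII. Conclusions

We have derived the diffusive behavior of the drift mapping from its deterministic equations, for times up to $o([\varepsilon\ln(1/\varepsilon)]^{-2/5})$, and bounded its infinite-time plateau from both sides. The table compares the results with the earlier ones.

| Quantity | Earlier result | This work |
|---|---|---|
| $\zeta$ | $-1.865$ (fit [2]) | $-2$, with the full curve (20) |
| $\beta$ | $0.475$ (fit [2]) | $1/2$, in the sense of Theorem 3 |
| $\alpha$ | $2.12$ (fit [2]) | $2$, in the sense of Theorem 3 |
| $\gamma$ | $0.724$ (fit [2]) | between $2/3$ and $4/5$ |
| $z$ | $-0.59$ (fit [2]) | between $-2/3$ and $-2/5$ |
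| Gaussian limit for the momentum of the standard mapping | $N\ll K^{1/4}$ (proved in [7]) | $N\ll K^2/\ln K$, for the whole path |

These statements are asymptotic and give no error bounds at the values of $\varepsilon$ simulated in Ref. [2]. We have not proved the predicted value $\gamma=2/3$. That would require control of the orbits up to the spanning curves, where islands are large. The ratchet current reported in Ref. [2] is associated with that outer region, and our results neither prove nor exclude it there. For the standard mapping, the endpoint $N=K^2$, which corresponds to scattering by resonance [7], lies a logarithmic factor beyond our range.
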